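\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[Unitary duals of Drinfeld doubles via holonomy]{A short proof of the comparison theorem for unitary duals of Drinfeld doubles}
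\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Arano's theorem, which classifies the irreducible admissible representations of the Drinfeld double of $K_q$ and compares the unitary ones with those of the complex group $K_\C$. The classification comes from counting eigenvalues on a tensor product of two finite dimensional modules. The comparison comes from a functor, defined by an ordinary differential equation, which changes neither $K$-types nor hermitian forms.
\end{abstract}
\maketitle

\section{Introduction}
The Drinfeld double $G_q$ of a $q$-deformed compact Lie group $K_q$ behaves like a deformation of the complex group $G=K_\C$. In \cite{Arano}, Arano made this precise for unitary representations. Both $G_q$ and $G$ have principal series with parameters $(\lambda,\nu)$. We write $V_q(\lambda,\nu)$ and $V_1(\lambda,\nu)$ for the constituents containing the minimal $K$-type. His result is the following.

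\begin{main}
Let $K$ be a compact Lie group, connected and simply connected, with weight lattice $P$, coroot lattice $Q^\vee$ and Weyl group $W$. Let $0<q<1$ and $X=\fh^*/2\pi i\log(q)^{-1}Q^\vee$.
\begin{enumerate}
\item The map $(\lambda,\nu)\mapsto V_q(\lambda,\nu)$ is a bijection from $(P\times X)/W$ onto the set of classes of irreducible admissible representations of $G_q$.
\item Let $(\lambda,\nu)\in P\times\fh^*$ satisfy $|\log(q)(\im\nu,\alpha)|<2\pi$ for every root $\alpha$. Then $V_q(\lambda,\nu)$ is unitary exactly when $V_1(\lambda,\nu)$ is unitary.
\end{enumerate}
\end{main}

The range in (2) is the full range obtained in \cite{Arano}. There, (1) is deduced from the Joseph--Letzter correspondence between quantum Harish-Chandra modules and category $\cO$ \cite{JL,Joseph}, which rests on separation of variables and on the determination of Verma module annihilators. Voigt and Yuncken \cite{VY} give a complete account of this route. For (2), Arano deforms $q$ to $1$, and so needs to know that the characters of infinite dimensional simple highest weight modules do not jump on the way. This uses Etingof--Kazhdan quantization \cite{EK}, the Shapovalov determinant and \cite{AM}.

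The proof below uses none of these results. Category $\cO$ does not appear, and $q$ stays fixed. We view a representation as a functor on finite dimensional $U_q(\fg)$-modules, together with operators rotating the factors of a tensor product. The principal series is then just the functor of taking a weight space. There are two steps.
\begin{itemize}
\item The principal series is generated by products of a highest and a lowest weight vector. These are eigenvectors for a triangular action of the representation ring. Arguing as one does for Verma modules, we get (1).
\item A Harish-Chandra module of $G$ becomes a representation of $G_q$ if we define rotation as the holonomy of the Knizhnik--Zamolodchikov (KZ) equation along the unit circle. Hermitian forms are preserved by construction, and irreducibility comes from Liouville's theorem. This gives (2). It also shows that unitarity passes from $V_1(\lambda,\nu)$ to $V_q(\lambda,\nu)$ for every $\nu$.
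\end{itemize}
Part (1) needs only basic facts on finite dimensional modules and reflection groups. For (2) we also quote standard properties of the principal series of $G$, and one substantial theorem: the equivalence of Drinfeld and Kazhdan--Lusztig for \emph{finite dimensional} modules (Theorem \ref{thm KL}).

Several of the ideas have precedents. The description by rotations is a form of the tube algebra picture \cite{GJ,NY}, and appears in \cite[Proposition 2.5]{Hardiman}. Our eigenvalues imitate the leading exponents in the classifications of Zhelobenko and Langlands. Singular parameters are treated on the model of Kato's theorem for affine Hecke algebras \cite{Kato}, and the reduction to spherical modules by tensoring is that of Bernstein and Gelfand \cite{BG}. The holonomy functor is an analogue of Cherednik's passage from degenerate to nondegenerate affine Hecke algebras \cite{Cherednik}. The closest uses of the KZ equation that we know are the computation of formal trigonometric monodromy by Etingof and Geer \cite{EG} and the unitary module categories of \cite{DNTY}.

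\section{Preliminaries}
Let $G=KAN$ be an Iwasawa decomposition and $T\subset K$ the corresponding maximal torus. Let $\fk,\fg,\fh$ be the Lie algebras of $K,G,TA$. We write $\Delta\supset\Delta_+\supset\Pi$ for the roots, the positive roots and the simple roots, and use $P_+,Q_+,\rho,w_0$ in the usual sense. The invariant form gives short roots the square length $2$, and $q_\alpha=q^{(\alpha,\alpha)/2}$. A real weight is \emph{dominant} if it pairs nonnegatively with $\Pi$, and $\lambda^+$ is the dominant conjugate of $\lambda\in P$. The functions $\nu\mapsto q^{(\nu,\beta)}$, $\beta\in P$, identify $X$ with the complex torus $\Hom(P,\C^\times)$. The real part of $\nu\in X$ is well defined.

\begin{df}
Following \cite{Arano}, we call $\nu\in\fh^*$ \emph{almost real} if $|\log(q)(\im\nu,\alpha)|<2\pi$ for all $\alpha\in\Delta$.
\end{df}

\begin{lem}\label{lem stab}
The stabilizer in $W$ of $(\lambda,\nu)\in P\times X$ is generated by the reflections $s_\alpha$ with $(\lambda,\alpha)=0$ and $q^{(\nu,\alpha)}=1$.
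\end{lem}
\begin{proof}
Put $\eta=\frac{\log q}{2\pi}\im\nu$. The stabilizer consists of the linear parts of the elements of $W\ltimes Q^\vee$ fixing $\eta$, $\eta+\lambda$ and $\eta+\re\nu$. A pointwise stabilizer in this affine Weyl group is generated by reflections \cite[Ch.~V, \S3.3]{Bourbaki}, and the mirrors are given by $(\cdot,\alpha)\in\Z$.
\end{proof}

Our conventions for $U_q(\fg)$ are those of \cite{Arano}. In particular, $E_\alpha$ has coproduct $E_\alpha\otimes1+K_\alpha\otimes E_\alpha$ and adjoint $F_\alpha K_\alpha$. Let $\cC$ be the category of finite dimensional unitary modules of type 1, with irreducibles $V(\mu)$, $\mu\in P_+$, and unit $\one$. We write $V[\beta]$ for a weight space. For $\nu\in X$, the operator $K_\nu$ is $q^{(\nu,\beta)}$ on $V[\beta]$. The characters $\chi_U(\nu)=\Tr_U(K_\nu)$ identify the complexified representation ring with
\[Z:=\C[X]^W.\]
The $R$-matrix gives a braiding $c^+_{U,V}:U\otimes V\to V\otimes U$, and we put $c^-_{U,V}=(c^+_{V,U})^{-1}$. For $u\in U[\beta]$ and $v\in V[\gamma]$,
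\begin{equation}\label{eq R}
c^\pm(u\otimes v)\in q^{\pm(\beta,\gamma)}v\otimes u+\sum_{0\ne\delta\in Q_+}V[\gamma\pm\delta]\otimes U[\beta\mp\delta].
\end{equation}

Given $\lambda\in P$ and a large integer $n$, put
\[Y_n:=V(\lambda+n\rho)\otimes V(n\rho).\]
Let $\xi_n\in Y_n[\lambda]$ be a highest weight vector tensored with a lowest weight vector. Let $\xi_n^-\in Y_n[w_0\lambda]$ be a lowest weight vector tensored with a highest one.

\begin{lem}\label{lem generate}
Let $V\in\cC$. For all large $n$, every vector of $V[\lambda]$ is of the form $f\xi_n$, and every vector of $V[w_0\lambda]$ is of the form $f\xi_n^-$, with $f\in\Hom(Y_n,V)$.
\end{lem}
\begin{proof}
Each of $\xi_n,\xi_n^-$ generates $Y_n$, so evaluation at it is injective. For large $n$, the Weyl character formula shows that
$\Hom(Y_n,V)\simeq\Hom(V(\lambda+n\rho),V\otimes V(n\rho))$
has dimension $\dim V[\lambda]=\dim V[w_0\lambda]$.
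\end{proof}

The rest of this section is needed only for part (2). The next lemma is of a kind familiar from the Riemann--Hilbert problem \cite{AB}.

\begin{lem}\label{lem Fuchs}
Let $a,b$ be matrices such that $a$, $b$ and $a+b$ have purely imaginary eigenvalues. Let $\cN$ be a space of solutions of $f'=\bigl(\frac az+\frac b{z-1}\bigr)f$ which is stable under monodromy. Then the space of values $\cN(z)$ is independent of $z$ and is stable under $a$ and $b$.
\end{lem}
\begin{proof}
To prove that $\cN(z)$ is constant, we may pass to an exterior power and assume $\cN=\C f$. No two eigenvalues of a residue differ by a nonzero integer. Hence at $0,1,\infty$ there are fundamental solutions $h(x)x^{e}$, where $x$ is a local coordinate, $h$ is holomorphic with $h(0)=1$, and $e=a,b,-a-b$ respectively. So in sectors $f$ grows at most like a power of $|\log x|$. Moreover, the monodromies at $0$ and $1$ multiply $f$ by $e^{2\pi i\mu_0}$ and $e^{2\pi i\mu_1}$ with $\mu_0,\mu_1$ imaginary. The function $z^{-\mu_0}(z-1)^{-\mu_1}f$ is then single valued, with removable singularities at $0,1,\infty$, so it is constant.

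Finally, a constant space $\cN(z)$ contains the derivatives of the solutions in $\cN$. So it is stable under $\frac az+\frac b{z-1}$ for every $z$.
\end{proof}

Consider an equation $f'=B(x)f$ on an interval $(0,l)$, where $B(x)-\frac ax-\frac b{x-l}$ is bounded and $a,b$ are skew-adjoint. Its \emph{regularized holonomy} is
\[\lim_{\epsilon,\epsilon'\to0}(\epsilon')^{-b}\,\mathrm{Hol}(\epsilon\to l-\epsilon')\,\epsilon^{a}.\]
The limit exists and is invertible, because $x^{-a}f$ satisfies an equation with bounded coefficients near $0$, and similarly at $l$. For the same reason, it is holomorphic in any parameter which enters the bounded part holomorphically.

Put $\hbar=\log(q)/\pi i$, an imaginary number. Let $(x_j)$ be an orthonormal basis of $i\fk$ and $t=\sum x_j\otimes x_j$. The \emph{Drinfeld category} $\cD$ consists of the finite dimensional unitary $K$-modules, with their usual morphisms and tensor product. Its braiding is the flip composed with $q^t$. Its associator $\Phi:(U\otimes V)\otimes Y\to U\otimes(V\otimes Y)$ is the regularized holonomy of
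\[f'=\hbar\Bigl(\frac{t_{UV}}x+\frac{t_{VY}}{x-1}\Bigr)f\qquad(0<x<1).\]

\begin{thm}[\cite{Drinfeld,KL}; see \cite{NT} for this form]\label{thm KL}
There is a unitary braided monoidal equivalence $\cD\simeq(\cC,c^+)$ which preserves highest weights.
\end{thm}

\section{Admissible representations}
\begin{df}
Let $D$ be the Drinfeld double of $U_q(\fg)$ and the algebra $\cO(K_q)$ of matrix coefficients \cite{Arano,VY}. A $D$-module $\cH$ is an \emph{admissible} representation of $G_q$ if, over $U_q(\fg)$, it is a direct sum of modules $V(\mu)$ with finite multiplicities. It is \emph{unitary} if it has an invariant inner product.
\end{df}

The matrix coefficients of $U\in\cC$, acting on $\cH$, form a map $\sigma_U:U\otimes\cH\to\cH\otimes U$. As is well known (see e.g.\ \cite{NY}), the relations of $D$ say that $\sigma$ is a half-braiding. This means that the $\sigma_U$ are $U_q(\fg)$-isomorphisms, natural in $U$, with $\sigma_{V\otimes U}=(\sigma_V\otimes1)(1\otimes\sigma_U)$. A $U_q(\fg)$-invariant hermitian form is $D$-invariant exactly when the $\sigma_U$ are isometric.

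By semisimplicity, the $U_q(\fg)$-module $\cH$ amounts to the linear functor $H(V)=\Hom(\one,\cH\otimes V)$ from $\cC$ to finite dimensional vector spaces. The map $y\otimes u\mapsto K_{-2\rho}u\otimes y$ sends the invariants of $Y\otimes U$ isometrically onto those of $U\otimes Y$. Apply it with $Y=\cH\otimes V$, and then apply $\sigma_U$. This gives natural isomorphisms, which we call \emph{rotations},
\begin{equation}\label{eq rot}
r_{V,U}:H(V\otimes U)\to H(U\otimes V),\qquad r_{Y,V\otimes U}=r_{U\otimes Y,V}\,r_{Y\otimes V,U}.
\end{equation}
By the Yoneda lemma, each such family comes from a unique half-braiding. So an admissible representation is the same as a functor $H$ with rotations, and from now on we call $(H,r)$ a \emph{module}. An invariant hermitian form is a family of hermitian forms on the $H(V)$ for which $H(f^*)$ is adjoint to $H(f)$ and the rotations are isometric.

A \emph{tube} from $V$ to $V'$ is a morphism $a:U\otimes V\to V'\otimes U$ of $\cC$, for some $U$. Let $\bar U$ be the dual of $U$ for which the canonical maps $\one\to\bar U\otimes U$ and $U\otimes\bar U\to\one$ are morphisms. The tube acts by
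\[H(a):H(V)\to H(\bar U\otimes U\otimes V)\xrightarrow{a}H(\bar U\otimes V'\otimes U)\xrightarrow{r}H(U\otimes\bar U\otimes V')\to H(V').\]
By \eqref{eq rot}, $H(b)H(a)=H(b\cdot a)$ with $b\cdot a=(b\otimes1)(1\otimes a)$. Tubes are added by taking direct sums in $U$. They include the morphisms of $\cC$ (take $U=\one$) and the rotations (take $a=\mathrm{id}_{U\otimes V\otimes U}$). Thus the submodule generated by a vector $h$ consists of the vectors $H(a)h$.

\begin{lem}\label{lem line}
Suppose that $\dim H(Y)=1$. Up to isomorphism, $H$ has exactly one irreducible subquotient which does not vanish at $Y$. It is determined by the scalars by which the tubes from $Y$ to $Y$ act.
\end{lem}
\begin{proof}
Take the submodule generated by $0\ne h\in H(Y)$, and divide by its largest submodule vanishing at $Y$. The result is irreducible. It depends only on the scalars, since $H(a)h$ is zero in it exactly when $H(b\cdot a)=0$ for all tubes $b$ ending at $Y$. Any irreducible subquotient not vanishing at $Y$ has the same scalars, and is reproduced by this construction.
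\end{proof}

\begin{df}
For $(\lambda,\nu)\in P\times X$, the \emph{principal series} $L_q(\lambda,\nu)$ is the module
\[V\mapsto V[\lambda],\qquad r(v\otimes u)=K_\nu u\otimes v.\]
Its \emph{minimal $K$-type} is the line $V(\lambda^+)[\lambda]$, in which we fix a vector $v_\lambda\ne0$. The irreducible subquotient not vanishing at $V(\lambda^+)$ is $V_q(\lambda,\nu)$.
\end{df}

This is the usual induced module. Indeed, morphisms $H\to L_q(\lambda,\nu)$ are the maps $\phi\otimes\mathrm{id}$, where $\phi$ is a functional on $\cH$ supported on the weight $-\lambda$ and satisfying $(\phi\otimes1)\sigma_U=K_{\nu+2\rho}\otimes\phi$. This is Frobenius reciprocity for a character of $U_q(\fh)\cO(K_q)$.

The inner products of the spaces $V[\lambda]$ pair $L_q(\lambda,\nu)$ invariantly with $L_q(\lambda,-\bar\nu)$. So the hermitian dual of $V_q(\lambda,\nu)$ is $V_q(\lambda,-\bar\nu)$. A tube $a$ acts on $L_q(\lambda,\nu)$ by the partial trace
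\[\hat a(\nu)v=\sum_j(1\otimes u^j)\,a(K_\nu u_j\otimes v),\]
where $(u_j)$ is a basis of $U$ and $(u^j)$ the dual basis. This is a regular function of $\nu\in X$. The following injectivity statement is well known; compare \cite{Balagovic}.

\begin{lem}\label{lem faithful}
If $a$ is a tube from $\one$ to $V$ and $\hat a$ vanishes identically, then $H(a)=0$ for every module $H$.
\end{lem}
\begin{proof}
Decompose $U$ into irreducibles. By naturality of $r$, only the diagonal blocks of $a$ contribute to $H(a)$. So we may assume $a=\sum a_\mu$ with $a_\mu:V(\mu)\to V\otimes V(\mu)$ and distinct $\mu$. Suppose that $\mu$ is maximal with $a_\mu\ne0$, and let $e\in V(\mu)$ be a highest weight vector. The vector $a_\mu e$ is nonzero and killed by all $E_\alpha$, so its component $v\otimes e$ in $V\otimes e$ is nonzero. But $v$ is the coefficient of $q^{(\nu,\mu)}$ in $\hat a(\nu)$, a contradiction.
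\end{proof}

The intertwiners for simple reflections are known \cite{VY}. In the present picture they come from a $2\times2$ computation, which we include.

\begin{lem}\label{lem T}
For $\alpha\in\Pi$, there are morphisms $T_\alpha(\lambda,\nu):L_q(\lambda,\nu)\to L_q(s_\alpha\lambda,s_\alpha\nu)$ sending $v_\lambda$ to $v_{s_\alpha\lambda}$. On each $V[\lambda]$, they are rational functions of $q^{(\nu,\alpha)}$. They are
\begin{enumerate}[(i)]
\item regular if $\re(\nu,\alpha)\ge0$;
\item regular and invertible if $|\re(\nu,\alpha)|\le|(\lambda,\alpha)|$, or if $q^{(\nu,\alpha)}\notin q^\Z$;
\item equal to the identity if $(\lambda,\alpha)=0$ and $q^{(\nu,\alpha)}=1$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $p=q_\alpha$, $[x]=(p^x-p^{-x})/(p-p^{-1})$, $m=\frac12(\lambda,\alpha^\vee)$ and $z=\frac12(\nu,\alpha^\vee)$. The definition of $L_q(\lambda,\nu)$ makes sense for all finite dimensional $P$-graded modules over the algebra generated by $E_\alpha$, $F_\alpha$ and $U_q(\fh)$, and we work with these. An irreducible one of spin $s$ has an orthonormal weight basis $e_{-s},\dots,e_s$ in which $E_\alpha$ has nonnegative entries. Define a natural transformation by
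\[T_\alpha e_m=\tau_s\,e_{-m},\qquad \tau_s=\prod_{k=|m|+1}^s\frac{[k-z]}{[k+z]}.\]
Properties (i)--(iii) can be read off from this formula. The vector $v_\lambda$ has $s=|m|$, so its image is independent of $\nu$. If $m\ne0$, we rescale by a constant to make this image $v_{s_\alpha\lambda}$.

It remains to see that $T_\alpha$ commutes with $r_{V,U}$. By naturality and \eqref{eq rot}, we may assume that $U$ is irreducible of dimension at most $2$ and that $V$ is irreducible, of spin $k-\frac12$. If $\dim U=1$, the flip is a morphism and $K_\nu=K_{s_\alpha\nu}$ on $U$, so the claim is clear.

Let $U$ have weights $\beta\pm\alpha/2$, and put $x=[k+m]$, $y=[k-m]$. In $(U\otimes V)[\lambda]$, the product basis and the basis of spins $k,k-1$ are related by the Clebsch--Gordan matrix
\[\Gamma(p)=\frac{p^{-m/2}}{\sqrt{[2k]}}\begin{pmatrix}p^{k/2}\sqrt x&p^{-k/2}\sqrt y\\p^{-k/2}\sqrt y&-p^{k/2}\sqrt x\end{pmatrix}=\Gamma(p)^{-1}.\]
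For $V\otimes U$ the matrix is $\Gamma(p^{-1})$. In the spin bases, $r_{V,U}$ is therefore $q^{(\nu,\beta)}$ times
\[\Gamma(p)\diag(p^z,p^{-z})\Gamma(p^{-1})=\frac1{[2k]}\begin{pmatrix}xp^z+yp^{-z}&d\,[k+z]\\-d\,[k-z]&yp^z+xp^{-z}\end{pmatrix},\]
where $d=(p-p^{-1})\sqrt{xy}$. (If $|m|=k$, only the upper left entry is present.) Applying $s_\alpha$ changes the signs of $m$ and $z$. It fixes $q^{(\nu,\beta)}$, $d$ and the diagonal entries, and it exchanges $[k+z]$ with $[k-z]$. Conjugation by $\diag(\tau_k,\tau_{k-1})$ has the same effect.
\end{proof}

On the classical side, $L_1(\lambda,\nu)$ is the space of $K$-finite functions on $G$ with
\[f(gman)=m^\lambda a^{-\nu-2\rho}f(g)\qquad(m\in T,\ a\in A,\ n\in N),\]
where $a^\mu=e^{\mu(\log a)}$ and the action is by left translation. Its irreducible subquotient containing the $K$-type $V(\lambda^+)^*$ is $V_1(\lambda,\nu)$. We use three standard facts \cite{Duflo}:
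\begin{itemize}
\item $V_1(\lambda,\nu)$ depends only on the $W$-orbit of $(\lambda,\nu)\in P\times\fh^*$;
\item the hermitian dual of $V_1(\lambda,\nu)$ is $V_1(\lambda,-\bar\nu)$;
\item $L_1(\lambda,\nu)$ is irreducible if $(\nu,\alpha^\vee)\notin\Z$ for all $\alpha\in\Delta$.
\end{itemize}
As in \cite{Arano}, the trivial representations have the parameter $(0,2\rho)$. Conventions in the literature differ by the signs of $\lambda$ and $\nu$. This does not affect the Main Theorem: the contragredient and the Cartan involution show that unitarity of $V_1(\lambda,\nu)$ is unchanged by either sign.

\section{Classification of irreducibles}
Fix $(\lambda,\nu)\in P\times X$ with $\re\nu$ dominant. For large $n$, the real part of
\[\nu_n:=\nu+\lambda+2n\rho\]
is strictly dominant. For any module $H$, let $\chi_U\in Z$ act on $H(Y_n)$ by the tube
\[(1\otimes c^-)(c^+\otimes1):U\otimes Y_n\to Y_n\otimes U.\]
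Since $c^\pm$ are braidings, this is an action of the algebra $Z$. Let $J_n(H)\subset H(Y_n)$ be the generalized eigenspace for the character $\chi\mapsto\chi(\nu_n)$. The functor $J_n$ is exact.

\begin{lem}\label{lem J}
The following statements hold.
\begin{enumerate}[(i)]
\item The vector $\xi_n$ is an eigenvector of $Z$ in $J_n(L_q(\lambda,\nu))$.
\item If $H\ne0$ is a quotient of $L_q(\lambda,\nu)$ or a submodule of $L_q(w_0\lambda,w_0\nu)$, then $J_n(H)\ne0$ for all large $n$.
\item If $\|\re\nu'\|\le\|\re\nu\|$, then $\dim J_n(L_q(\lambda',\nu'))$ is the number of $w\in W$ with $(w\lambda',w\nu')=(\lambda,\nu)$.
\end{enumerate}
\end{lem}
\begin{proof}
We have
\[L_q(\lambda',\nu')(Y_n)=\bigoplus_{\beta-\gamma=\lambda'}V(\lambda+n\rho)[\beta]\otimes V(n\rho)[-\gamma].\]
By \eqref{eq R}, $\chi\in Z$ acts on a summand as the scalar $\chi(\nu'+\beta+\gamma)$, plus terms which raise $\beta$. This gives (i). It also shows that $\langle\cdot,\xi_n^-\rangle$ is an eigenfunctional on $L_q(w_0\lambda,w_0\nu)(Y_n)$, with eigenvalue $\chi(w_0\nu_n)=\chi(\nu_n)$.

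For (ii) we use Lemma \ref{lem generate}. For large $n$, it shows that $\xi_n$ survives in a given nonzero quotient. It also shows that a given vector $v\ne0$ of a submodule $H\subset L_q(w_0\lambda,w_0\nu)$ is of the form $f\xi_n^-$. Then $f^*v\in H(Y_n)$ and $\langle f^*v,\xi_n^-\rangle=\|v\|^2\ne0$.

For (iii), a summand contributes exactly when $w(\nu'+\beta+\gamma)=\nu_n$ for some $w$, which is then unique. Write $w\beta=\lambda+n\rho-\delta$ and $w\gamma=n\rho-\delta'$ with $\delta,\delta'\in Q_+$. The condition becomes $w\nu'=\nu+\delta+\delta'$. As $\re\nu$ is dominant, this implies
\[\|\re\nu'\|^2\ge\|\re\nu\|^2+\|\delta+\delta'\|^2.\]
So $\delta=\delta'=0$, the summand is a line, and $(w\lambda',w\nu')=(\lambda,\nu)$. Conversely, each such $w$ gives one such line.
\end{proof}

For $w\in W$, let $T_w(\lambda,\nu):L_q(\lambda,\nu)\to L_q(w\lambda,w\nu)$ be the product of the $T_\alpha$ along a word for $w$. As a rational function of $\nu$, it does not depend on the word. Indeed, take $\nu$ generic with strictly dominant real part. By Lemma \ref{lem J}(iii), two such products are proportional on $\xi_n$. By Lemma \ref{lem generate}, they are proportional on $V[\lambda]\oplus\C v_\lambda$ for every $V$, and they agree on $v_\lambda$.

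In particular $T_{w'w}=T_{w'}T_w$. Along a reduced word, the factors of $T_w(\lambda,\nu)$ involve the numbers $(\nu,\alpha)$ for those $\alpha\in\Delta_+$ which $w$ makes negative. So $T_w(\lambda,\nu)$ is regular when $\re\nu$ is dominant.

The next lemma is immediate from Lemma \ref{lem J} when $(\lambda,\nu)$ has trivial stabilizer.

\begin{lem}\label{lem singular}
Every eigenvector of $Z$ in $J_n(L_q(\lambda,\nu))$ is a multiple of $\xi_n$.
\end{lem}
\begin{proof}
Let $W_0$ be the stabilizer of $(\lambda,\nu)$. We first claim that $T_w$ is regular and equal to $1$ at $(\lambda,\nu)$ for $w\in W_0$. It suffices to treat a reflection $w=s_\beta$ as in Lemma \ref{lem stab}. It fixes $\re\nu$, so $s_\beta=u^{-1}s_\alpha u$, where $\alpha\in\Pi$ and $u$ is a product of simple reflections fixing $\re\nu$. By Lemma \ref{lem T}, $T_u(\lambda,\nu)$ is invertible and $T_\alpha(u\lambda,u\nu)=1$. The claim follows.

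For small $\tau\in\fh^*$, let $\pi_\tau$ be the action of $Z$ on $L_q(\lambda,\nu+\tau)(Y_n)=Y_n[\lambda]$, and put
\[B(\tau)=\frac1{|W_0|}\sum_{w\in W_0}T_w(\lambda,\nu+\tau).\]
Then $B(0)=1$ and $B(w\tau)T_w(\lambda,\nu+\tau)=B(\tau)$. Hence $B(\tau)\pi_\tau B(\tau)^{-1}$ is a $W_0$-invariant function of $\tau$. It has the eigenvector $\xi(\tau)=B(\tau)\xi_n$, with eigenvalue $\chi(\nu_n+\tau)$.

Let $R$ be the algebra of power series in $\tau$, modulo the ideal generated by the $W_0$-invariants without constant term. This coinvariant algebra is local, of dimension $|W_0|$. Invariant functions become constants in $R$, so in $Y_n[\lambda]\otimes R$ we have
\[\pi_0(\chi)\,\xi(\tau)=\chi(\nu_n+\tau)\,\xi(\tau).\]
The map $Z\to R$, $\chi\mapsto\chi(\nu_n+\tau)$, is onto, because $\nu_n$ has trivial stabilizer in $W$. Thus the dual $R^*$ is a $Z$-module whose socle is the line spanned by evaluation at $0$. Pairing with $\xi(\tau)$ is a $Z$-linear map $R^*\to J_n(L_q(\lambda,\nu))$. It sends the socle onto $\C\xi_n$, so it is injective. By Lemma \ref{lem J}(iii) it is bijective, and the lemma follows.
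\end{proof}

\begin{prop}\label{prop Langlands}
If $\re\nu$ is dominant, then $v_\lambda$ generates $L_q(\lambda,\nu)$, and the image of $T_{w_0}(\lambda,\nu)$ is $V_q(\lambda,\nu)$.
\end{prop}
\begin{proof}
Let $H\subset L_q(\lambda,\nu)$ be a submodule with $T_{w_0}H\ne0$. By Lemma \ref{lem J}(ii) and exactness, $J_n(H)\ne0$ for all large $n$. This space contains an eigenvector, hence contains $\xi_n$. So $H=L_q(\lambda,\nu)$ by Lemma \ref{lem generate}. Thus $\ker T_{w_0}$ contains every proper submodule, and it does not contain $v_\lambda$.
\end{proof}

\begin{prop}\label{prop spherical}
Let $H$ be a module, and let $\chi_U\in Z$ act on $H(\one)$ by the tube $\mathrm{id}_U$. Suppose that $h\in H(\one)$ satisfies $\chi h=\chi(\kappa)h$ for all $\chi\in Z$, where $\re\kappa$ is dominant. Then there is a morphism $L_q(0,\kappa)\to H$ with $1\mapsto h$.
\end{prop}
\begin{proof}
By Proposition \ref{prop Langlands}, every vector of $L_q(0,\kappa)(V)$ is $\hat a(\kappa)$ for some tube $a$ from $\one$ to $V$. We send it to $H(a)h$. It suffices to show that $\hat a(\kappa)=0$ implies $H(a)h=0$.

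Choose tubes $a_j$ such that the $\hat a_j(\kappa)$ form a basis of $V[0]$. Then $\hat a=\sum f_j\hat a_j$ with unique rational functions $f_j$, which are regular and zero at $\kappa$. They are $W$-invariant, because $\hat a$ and the $\hat a_j$ all satisfy $\hat a(s_\alpha\nu)=T_\alpha(0,\nu)\hat a(\nu)$. So $f_j=g_j/g$ with $g_j,g\in Z$, $g_j(\kappa)=0$ and $g(\kappa)\ne0$. Lemma \ref{lem faithful}, applied to $a\cdot g-\sum a_j\cdot g_j$, gives $g(\kappa)H(a)h=0$.
\end{proof}

\begin{proof}[Proof of part (1) of the Main Theorem]
One of $T_\alpha(\lambda,\nu)$ and $T_\alpha(s_\alpha\lambda,s_\alpha\nu)$ is regular, and it is nonzero on the minimal $K$-type. By Lemma \ref{lem line}, $V_q(\lambda,\nu)$ depends only on the $W$-orbit of $(\lambda,\nu)$.

Suppose that $V_q(\lambda,\nu)\simeq V_q(\lambda',\nu')$. We may assume that $\|\re\nu'\|\le\|\re\nu\|$ and that $\re\nu$ is dominant. This module is then a quotient of $L_q(\lambda,\nu)$ and a subquotient of $L_q(\lambda',\nu')$. By Lemma \ref{lem J}(ii) and (iii), the parameters are conjugate.

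For surjectivity we tensor with finite dimensional modules. Given a module $H$ and $Y\in\cC$, define $H^Y(V)=H(V\otimes Y)$, with rotations $r_{V\otimes Y,U}\circ H(1\otimes c^+_{U,Y})$. This is a module, functorial in $H$ and $Y$, and $(H^{Y'})^Y=H^{Y\otimes Y'}$. By \eqref{eq R}, the weights $\beta$ of $Y$ give a finite filtration of $L_q(0,\kappa)^Y$ with quotients $L_q(-\beta,\kappa+\beta)$.

Now let $H$ be irreducible, and choose $Y$ with $H^{\bar Y}(\one)=H(\bar Y)\ne0$. This space contains an eigenvector of $Z$. So Proposition \ref{prop spherical} gives a nonzero morphism $L_q(0,\kappa)\to H^{\bar Y}$ with $\re\kappa$ dominant. By duality, the composite
\[L_q(0,\kappa)^Y\to H^{Y\otimes\bar Y}\to H\]
is nonzero. Take the first step of the filtration on which it does not vanish. We find that $H$ is a quotient of some $L_q(\lambda,\nu)$ with $\lambda+\nu=\kappa$. In particular,
\begin{equation}\label{eq nearly}
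\re(\nu,\alpha)\ge-|(\lambda,\alpha)|\qquad\text{for all }\alpha\in\Delta_+.
\end{equation}
If $\re(\nu,\alpha)<0$ for some $\alpha\in\Pi$, then $T_\alpha(\lambda,\nu)$ is invertible by Lemma \ref{lem T}(ii). The parameter $(s_\alpha\lambda,s_\alpha\nu)$ again satisfies \eqref{eq nearly}, and the left side is negative for fewer positive roots. After finitely many such steps $\re\nu$ is dominant, and $H\simeq V_q(\lambda,\nu)$ by Proposition \ref{prop Langlands}.
\end{proof}

The following consequence will reduce part (2) to real parameters.

\begin{cor}\label{cor real}
Let $\nu$ be almost real, and put $\nu(s)=\re\nu+s\im\nu$. For all $s\in\C$ outside a countable set, $V_q(\lambda,\nu(s))$ and $V_q(\lambda,\nu)$ have the same $K$-type multiplicities.
\end{cor}
\begin{proof}
Let $\Delta'$ be the set of roots orthogonal to $\im\nu$. After conjugation, $\im\nu$ is dominant and $\re\nu$ pairs nonnegatively with $\Delta'_+=\Delta'\cap\Delta_+$. Let $w'$ be the longest element of the Weyl group of $\Delta'$. Consider the numbers $s$ with $q^{(\nu(s),\alpha)}\notin q^\Z$ for all $\alpha\in\Delta\setminus\Delta'$. This excludes only countably many $s$. It does not exclude $s=i$, since $\nu$ is almost real.

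For such $s$, let $u\in W$ be the shortest element making $\re\nu(s)$ dominant, and put $u'=w_0uw'$. Both $u$ and $u'$ keep $\Delta'_+$ positive. So in the identity $T_{w_0}T_u=T_{u'}T_{w'}$ on $L_q(\lambda,\nu(s))$, all factors are regular, and $T_u,T_{u'}$ are invertible by Lemma \ref{lem T}(ii). By Proposition \ref{prop Langlands}, $V_q(\lambda,\nu(s))$ is the image of $T_{w'}(\lambda,\nu(s))$. As a linear map on $V[\lambda]$, this operator is independent of $s$.
\end{proof}

\section{Holonomy and unitarity}
Identify the complexification of the real Lie algebra $\fg$ with $\fg\oplus\fg$ by $x\mapsto(x,\bar x)$, where the bar is conjugation with respect to $\fk$. Write $x^L=(x,0)$ and $x^R=(0,x)$. For a Harish-Chandra module $M$ of $G$ and $V\in\cD$, put
\[\cF M(V):=(M\otimes V)^K.\]
When $\cF M$ is evaluated on a tensor product, each factor $U$ gives two operators, acting on $M$ and $U$:
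\[\ell_U=\sum_j\Bigl(x_j^L\otimes x_j+\frac12\otimes x_j^2\Bigr),\qquad p_U=\frac i2\sum_j(x_j^L-x_j^R)\otimes x_j.\]
By $K$-invariance, $p_U=i(\ell_U+\frac12\sum_Vt_{VU})$, where $V$ runs over the other factors. Consider the KZ equation on $\cF M(V\otimes U)$,
\begin{equation}\label{eq KZ}
f'(z)=\hbar\Bigl(\frac{\ell_U}z+\frac{t_{VU}}{z-1}\Bigr)f(z).
\end{equation}
On the circle $z=e^{i\theta}$, $0<\theta<2\pi$, it reads
\begin{equation}\label{eq circle}
df=\hbar\Bigl(p_U\,d\theta+t_{VU}\,d\log\sin\frac\theta2\Bigr)f.
\end{equation}
Let $S_{V,U}$ be the regularized holonomy of \eqref{eq circle}. Define $r_{V,U}$ as $S_{V,U}$ followed by the flip of $V$ and $U$. It is natural in $M$, $V$ and $U$.

\begin{prop}\label{prop functor}
The maps $r_{V,U}$ satisfy \eqref{eq rot}, with the associators of $\cD$ inserted. An invariant hermitian form on $M$, tensored with the inner products of the modules $V$, is an invariant hermitian form on $\cF M$.
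\end{prop}
\begin{proof}
The first claim is proved like Drinfeld's pentagon identity. Place $Y,V,U$ at the angles $0<\theta_1<\theta_2$, with $\theta_2<2\pi$. The gaps between them are $g_1=\theta_1$, $g_2=\theta_2-\theta_1$ and $g_3=2\pi-\theta_2$. Put $t_1=t_{YV}$, $t_2=t_{VU}$ and $t_3=t_{UY}$. On $\cF M(Y\otimes V\otimes U)$, the system
\[df=\hbar\Bigl(p_V\,d\theta_1+p_U\,d\theta_2+\sum_{j=1}^3t_j\,d\log\sin\frac{g_j}2\Bigr)f\]
is flat. Indeed, up to the central Casimir terms in $\ell_V$ and $\ell_U$, it is the KZ system for $M$ (as a $\fg^L$-module), $Y$, $V$, $U$ at the points $0,1,e^{i\theta_1},e^{i\theta_2}$.

Put $S_1=S_{Y\otimes V,U}$, $S_2=S_{Y,V\otimes U}$ and $S_3=S_{U\otimes Y,V}$. Let $\Phi_{kj}$ be the regularized holonomy of $f'=\hbar\bigl(\frac{t_j}x+\frac{t_k}{x-1}\bigr)f$ on $(0,1)$. With flips suppressed, the identity to be proved is
\begin{equation}\label{eq hexagon}
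S_2\Phi_{21}=\Phi_{23}S_3\Phi_{31}S_1.
\end{equation}
Consider the hexagon $\delta\le g_j\le2\pi-\epsilon$ ($j=1,2,3$), and let first $\delta\to0$ and then $\epsilon\to0$. The operators
\[u_j=(\delta/\epsilon)^{\hbar t_j}\,\epsilon^{\hbar(t_1+t_2+t_3)}\]
are unitary for any $K$-invariant inner product on $M$, so they do not enlarge error terms. Note that $t_j$ commutes with $S_j$ and with $t_1+t_2+t_3$.

On the long side $g_j=\delta$, the system tends to the equation \eqref{eq circle} defining $S_j$. So the holonomy along this side, for increasing angles, is $u_jS_ju_j^{-1}+o(1)$. On the short side $g_j+g_k=\epsilon$, use the coordinate $x=g_j/\epsilon$. The system differs by $O(\epsilon)$ from the equation defining $\Phi_{kj}$. So the holonomy from $g_j=\delta$ to $g_k=\delta$ is $u_k\Phi_{kj}u_j^{-1}+o(1)$. By flatness, the two ways around the hexagon have the same holonomy. The $u_j$ cancel, and \eqref{eq hexagon} follows.

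For an invariant hermitian form on $M$, the adjoint of $x_j^L$ is $x_j^R$. So $p_U$ and $t_{VU}$ are symmetric. Since $\hbar$ is imaginary, $S_{V,U}$ is isometric.
\end{proof}

From now on we identify $\cD$ with $\cC$ by Theorem \ref{thm KL}. Then $\cF$ is an exact functor from Harish-Chandra modules of $G$ to admissible representations of $G_q$, and it preserves $K$-type multiplicities. To see what it does to irreducibles, we need the monodromy and the residues of \eqref{eq KZ}. Write $\ell,t,S$ for $\ell_U,t_{VU},S_{V,U}$.

Near $z=1$ there are fundamental solutions $\Psi_\pm=h(z)(\pm\theta)^{\hbar t}$, where $\theta=-i\log z$ and $h$ is holomorphic with $h(1)=1$. Continuation along the unit circle takes $\Psi_+$ to $\Psi_-S$. Passing the point $1$ inside the disc then takes $\Psi_-$ to $\Psi_+q^{-t}$. So, in the basis $\Psi_+$,
\begin{equation}\label{eq monodromy}
\text{the monodromy at $1$ is }q^{2t},\qquad\text{the monodromy at $0$ is }q^{-t}S=\cF M(c^-)\,r_{V,U}.
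\end{equation}

For $M=L_1(\lambda,\nu)$, the residues are given by a standard computation (compare \cite[Section 4]{EG}). Choose root vectors $e_\alpha,f_\alpha$, $\alpha\in\Delta_+$, with $(e_\alpha,f_\alpha)=1$. Evaluation at $1\in G$ is a functional $\phi$ with
\[\phi e_\alpha^L=\phi f_\alpha^R=0,\qquad\phi x^L=\bigl(\rho+\tfrac12(\nu-\lambda)\bigr)(x)\,\phi\quad(x\in\fh).\]
It identifies $\cF M(V\otimes U)$ with $(V\otimes U)[\lambda]$. By $K$-invariance, $\phi f_\alpha^L=\phi(f_\alpha^L+f_\alpha^R)$ becomes the action of $-f_\alpha$ on $V\otimes U$. Also, $\sum x_j^2=(\beta,\beta-2\rho)+2\sum e_\alpha f_\alpha$ on $U[\beta]$. Hence on $V[\lambda-\beta]\otimes U[\beta]$,
\begin{equation}\label{eq residue}
\begin{aligned}
\ell&=\tfrac12(\beta+\nu-\lambda,\beta)-\sum_{\alpha\in\Delta_+}f_\alpha\otimes e_\alpha,\\
\ell+t&=\tfrac12(\nu+\lambda-\beta,\beta)+\sum_{\alpha\in\Delta_+}e_\alpha\otimes f_\alpha.
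\end{aligned}
\end{equation}
Both operators are triangular. So for real $\nu$, the eigenvalues of $\ell$, $t$ and $\ell+t$ are real.

\begin{lem}\label{lem irreducible}
If $\nu$ is real, then $\cF V_1(\lambda,\nu)$ is irreducible.
\end{lem}
\begin{proof}
A submodule has the form $V\mapsto(M'\otimes V)^K$ for a $K$-submodule $M'\subset V_1(\lambda,\nu)$. The space $E=(M'\otimes V\otimes U)^K$ is stable under $t$ and $S$. By \eqref{eq monodromy}, the space of solutions $\Psi_+E$ is stable under monodromy. Near $1$, its space of values is $h(z)E$, which tends to $E$ as $z\to1$. By Lemma \ref{lem Fuchs}, $E$ is stable under $\ell$.

This holds for all $V$, so $M'\otimes U$ is stable under $\sum x_j^L\otimes x_j$. Taking $U$ faithful, we see that $M'$ is stable under $\fg^L$, hence under $\fg\oplus\fg$. So $M'$ is $0$ or $V_1(\lambda,\nu)$.
\end{proof}

\begin{lem}\label{lem parameter}
For all $(\lambda,\nu)\in P\times\fh^*$, the module $V_q(\lambda,\nu)$ is a subquotient of $\cF V_1(\lambda,\nu)$.
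\end{lem}
\begin{proof}
We may assume $\lambda\in P_+$. By Lemma \ref{lem line}, it suffices to show that each tube from $V(\lambda)$ to itself acts by the same scalar in $\cF L_1(\lambda,\nu)$ and in $L_q(\lambda,\nu)$. Both scalars are entire functions of $\nu$. So we may assume that $\nu$ is real and that no $(\nu,\alpha^\vee)$ is an integer.

Then $L_1(\lambda,\nu)$ is irreducible, and so is $\cF L_1(\lambda,\nu)$ by Lemma \ref{lem irreducible}. By part (1) and a comparison of $K$-types, $\cF L_1(\lambda,\nu)\simeq L_q(\lambda,\nu')$ for some $\nu'$. It remains to show that $\nu'\in W_\lambda\nu$ in $X$, where $W_\lambda$ is the stabilizer of $\lambda$.

We compare the traces of $H(c^-)\,r_{V,U}$ on $H(V\otimes U)$. For $H=\cF L_1(\lambda,\nu)$, this operator is the monodromy at $0$, which is conjugate to $q^{2\ell}$. By \eqref{eq residue}, its trace is
\[\sum_\beta\dim U[\beta]\,\dim V[\lambda-\beta]\;q^{(\beta+\nu-\lambda,\beta)}.\]
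For $H=L_q(\lambda,\nu')$, formula \eqref{eq R} gives the same expression with $\nu'$ in place of $\nu$. By linearity, we may replace the characters of $U$ and $V$ by the orbit sums of $-\gamma$ and $\lambda+\gamma$, for any $\gamma\in P_+$. Only the terms with $-\beta\in W_\lambda\gamma$ remain, since $\|\lambda+w\gamma\|=\|\lambda+\gamma\|$ forces $w\gamma\in W_\lambda\gamma$. Therefore
\[\sum_{w\in W_\lambda}q^{-(w\nu,\gamma)}=\sum_{w\in W_\lambda}q^{-(w\nu',\gamma)}\qquad(\gamma\in P_+).\]
Distinct characters of the monoid $P_+$ are linearly independent, so $\nu'\in W_\lambda\nu$.
\end{proof}

\begin{thm}\label{thm comparison}
If $\nu$ is almost real, then $\cF V_1(\lambda,\nu)\simeq V_q(\lambda,\nu)$.
\end{thm}
\begin{proof}
For real $\nu$, this follows from the last two lemmas. In general, fix a $K$-type, and let $d_q(\nu)$ and $d_1(\nu)$ be its multiplicities in $V_q(\lambda,\nu)$ and $V_1(\lambda,\nu)$. By Lemma \ref{lem parameter}, it suffices to show that $d_1(\nu)\le d_q(\nu)$.

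Let $e$ and $e'$ be the projections of $L_1(\lambda,\nu)$ onto the minimal and the given isotypic component. The given component of $V_1(\lambda,\nu)$ has dimension equal to the rank of the block matrix $(exe'ye)$, where $x,y$ run over $U(\fg\oplus\fg)$. The entries are polynomials in $\nu$. So $d_1(\nu)\le d_1(\nu(s))$ for all but finitely many $s$, where $\nu(s)$ is as in Corollary \ref{cor real}. For a generic real $s$, the real case and that corollary give
\[d_1(\nu)\le d_1(\nu(s))=d_q(\nu(s))=d_q(\nu).\qedhere\]
\end{proof}

\begin{proof}[Proof of part (2) of the Main Theorem]
If $V_1(\lambda,\nu)$ is unitary, then so is $\cF V_1(\lambda,\nu)$ by Proposition \ref{prop functor}, and hence so is its subquotient $V_q(\lambda,\nu)$. Here $\nu$ may be arbitrary.

Conversely, let $\nu$ be almost real and $V_q(\lambda,\nu)$ unitary. This module is isomorphic to its hermitian dual. So by part (1), there is $w\in W$ with $w\lambda=\lambda$ and $w\nu=-\bar\nu$ in $X$. Then $w$ fixes $i\im\nu$ in $X$. By Lemma \ref{lem stab} and almost reality, $w$ is a product of reflections in roots orthogonal to $\im\nu$. Hence $w\nu=-\bar\nu$ holds in $\fh^*$, and $V_1(\lambda,\nu)$ has a nonzero invariant hermitian form.

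By Proposition \ref{prop functor}, this form gives an invariant form on $\cF V_1(\lambda,\nu)$. By Theorem \ref{thm comparison}, this module is irreducible and unitary. So the form is a real multiple of the inner product, by Schur's lemma. After a change of sign, it is positive definite on $(V_1(\lambda,\nu)\otimes V)^K$ for every $V$, and therefore on $V_1(\lambda,\nu)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} H.~H.~Andersen and V.~Mazorchuk, \emph{Category $\cO$ for quantum groups}, J. Eur. Math. Soc. \textbf{17} (2015), 405--431.
\bibitem{AB} D.~V.~Anosov and A.~A.~Bolibruch, \emph{The Riemann--Hilbert problem}, Vieweg, 1994.
\bibitem{Arano} Y.~Arano, \emph{Comparison of unitary duals of Drinfeld doubles and complex semisimple Lie groups}, Comm. Math. Phys. \textbf{351} (2017), 1137--1147; arXiv:1605.00866.
\bibitem{Balagovic} M.~Balagovi\'c, \emph{Chevalley restriction theorem for vector-valued functions on quantum groups}, arXiv:1004.0371.
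\bibitem{BG} J.~N.~Bernstein and S.~I.~Gelfand, \emph{Tensor products of finite and infinite dimensional representations of semisimple Lie algebras}, Compositio Math. \textbf{41} (1980), 245--285.
\bibitem{Bourbaki} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.
\bibitem{Cherednik} I.~Cherednik, \emph{Monodromy representations for generalized Knizhnik--Zamolodchikov equations and Hecke algebras}, Publ. Res. Inst. Math. Sci. \textbf{27} (1991), 711--726.
\bibitem{DNTY} K.~De Commer, S.~Neshveyev, L.~Tuset and M.~Yamashita, \emph{Ribbon braided module categories, quantum symmetric pairs and Knizhnik--Zamolodchikov equations}, arXiv:1712.08047.
\bibitem{Drinfeld} V.~G.~Drinfeld, \emph{Quasi-Hopf algebras}, Leningrad Math. J. \textbf{1} (1990), 1419--1457.
\bibitem{Duflo} M.~Duflo, \emph{Repr\'esentations irr\'eductibles des groupes semi-simples complexes}, Lecture Notes in Math. \textbf{497}, Springer, 1975, 26--88.
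\bibitem{EG} P.~Etingof and N.~Geer, \emph{Monodromy of trigonometric KZ equations}, arXiv:math/0611003.
\bibitem{EK} P.~Etingof and D.~Kazhdan, \emph{Quantization of Lie bialgebras, VI}, Transform. Groups \textbf{13} (2008), 527--539.
\bibitem{GJ} S.~K.~Ghosh and C.~Jones, \emph{Annular representation theory for rigid $C^*$-tensor categories}, J. Funct. Anal. \textbf{270} (2016), 1537--1584.
\bibitem{Hardiman} L.~Hardiman, \emph{Extending the trace of a pivotal monoidal functor}, arXiv:1911.09024.
\bibitem{Joseph} A.~Joseph, \emph{Quantum groups and their primitive ideals}, Springer, 1995.
\bibitem{JL} A.~Joseph and G.~Letzter, \emph{Verma module annihilators for quantized enveloping algebras}, Ann. Sci. \'Ecole Norm. Sup. \textbf{28} (1995), 493--526.
\bibitem{Kato} S.~Kato, \emph{Irreducibility of principal series representations for Hecke algebras of affine type}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981), 929--943.
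\bibitem{KL} D.~Kazhdan and G.~Lusztig, \emph{Tensor structures arising from affine Lie algebras, III, IV}, J. Amer. Math. Soc. \textbf{7} (1994), 335--381, 383--453.
\bibitem{NT} S.~Neshveyev and L.~Tuset, \emph{Notes on the Kazhdan--Lusztig theorem on equivalence of the Drinfeld category and the category of $U_q\fg$-modules}, Algebr. Represent. Theory \textbf{14} (2011), 897--948; arXiv:0711.4302.
\bibitem{NY} S.~Neshveyev and M.~Yamashita, \emph{Drinfeld center and representation theory for monoidal categories}, Comm. Math. Phys. \textbf{345} (2016), 385--434.
\bibitem{VY} C.~Voigt and R.~Yuncken, \emph{Complex semisimple quantum groups and representation theory}, Lecture Notes in Math. \textbf{2264}, Springer, 2020; arXiv:1705.05661.
\end{thebibliography}
\end{document}
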